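\documentclass[11pt]{article}

\title{Adjacency posets of planar graphs have\\ maximum dimension six or seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=3em}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\lft}{\operatorname{left}}
\newcommand{\rgt}{\operatorname{right}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\maketitle

\begin{abstract}
We prove that the largest dimension of the adjacency poset of a planar graph is at least \(6\) and at most \(7\). This improves both of the bounds \(5\) and \(8\) of Felsner, Li and Trotter, and confirms Witkowski's prediction that \(5\) is not the maximum. For planar \(3\)-trees the maximum is exactly \(6\), and for graphs of treewidth \(k\geq3\) it is exactly \(k+3\).
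\end{abstract}

\section*{Introduction}

We construct a planar graph whose adjacency poset has dimension \(6\), and we prove that the adjacency poset of every planar graph has dimension at most \(7\). The example is a planar \(3\)-tree, and no graph of treewidth \(3\) gives a larger dimension.

Let \(G\) be a finite simple graph. Its adjacency poset \(A_G\) has two elements \(x'\) and \(x''\) for each vertex \(x\), and its only strict relations are \(x'<y''\) for adjacent vertices \(x,y\). The dimension of a poset is the least number of linear extensions that intersect in the poset \cite{DM}. Felsner and Trotter introduced adjacency posets and observed that \(\dim A_G\geq\chi(G)\) \cite{FT}. For the incidence poset of vertices and edges, Schnyder's theorem says that \(G\) is planar exactly when the dimension is at most \(3\) \cite{Schnyder}. The effect of planarity on \(\dim A_G\) is less well understood.

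Felsner, Li and Trotter showed that the maximum of \(\dim A_G\) lies between \(5\) and \(8\) for planar graphs, lies between \(4\) and \(5\) for outerplanar graphs, and equals \(4\) for bipartite planar graphs \cite{FLT}. Their bound for graphs on surfaces was later improved through boxicity \cite{EJ,SW}, with no gain in the planar case. Witkowski proved that the outerplanar maximum is \(4\). He also predicted that the planar lower bound \(5\) is not sharp, and named \(6\) as the likely value \cite[Section~4]{Witkowski}. To our knowledge, neither planar bound has been improved since \cite{FLT}.

We prove the lower bound \(6\) in Theorem~\ref{thm:lower}. The chromatic number of the graph of incomparable pairs is a lower bound for dimension \cite{FT}, and we show that it exceeds \(5\) for a sufficiently deep stacked triangulation. We fix the colors on a clique and follow forced choices through short lists of colors, a technique that Poliakova used for the weak orders of types \(H_4\) and \(E_6\) \cite{Poliakova}. Here each clique leaves one color unused, and the contradiction comes from following that color along a chain of cliques. No computer calculation is needed.

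Theorem~\ref{thm:upper} gives \(\dim A_G\leq k+3\) for every \(k\)-colorable planar graph with \(k\geq3\), and hence the upper bound \(7\). As in \cite{EJ,Witkowski}, one linear extension is assigned to each color class. We represent the graph by rectangles in the plane so that nonadjacent vertices have disjoint or nested rectangles. This uses the recursion on separating triangles from Thomassen's proof that planar graphs have boxicity at most \(3\) \cite{Thomassen}. Three of the four axis directions cost one extension each. The new point is that the extensions of the color classes can handle both the nesting and the fourth direction.

In Theorem~\ref{thm:treewidth} we determine the maximum exactly for each treewidth \(k\geq3\). In particular, Witkowski's value \(6\) is correct for planar graphs of treewidth at most \(3\). We do not decide between \(6\) and \(7\) for all planar graphs. An example of dimension \(7\) would need chromatic number \(4\) and treewidth at least \(4\).

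Two questions remain.

{\bf Question 1.} Does every planar graph \(G\) satisfy \(\dim A_G\leq6\)?

{\bf Question 2.} Is the bound \(6\) attained by a \(3\)-colorable planar graph?

\section{Preliminaries}
\subsection{Pairs and conflicts}
\label{subsec:pairs}

We write \(x\sim y\) for adjacency and \(N(x)\) for the set of neighbors of \(x\). By a \emph{pair} of \(G\) we always mean an ordered pair \((x,y)\) of vertices with \(x\not\sim y\); the case \(x=y\) is allowed. A linear extension of \(A_G\) \emph{reverses} \((x,y)\) if it places \(y''\) below \(x'\).

Two pairs \((x,y)\) and \((u,v)\) \emph{conflict} if \(x\sim v\) and \(u\sim y\). An extension reversing both would satisfy \(y''<x'<v''<u'<y''\), which is impossible. Let \(\Gamma(G)\) be the graph whose vertices are the pairs and whose edges are the conflicts. Then, as in \cite{FT},
\begin{equation}
 \dim A_G\geq\chi(\Gamma(G)).
 \label{eq:conflict}
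\end{equation}
Note that \((x,y)\) conflicts with \((u,u)\) for every common neighbor \(u\) of \(x\) and \(y\). Note also that the \emph{mirror map} \((x,y)\mapsto(y,x)\) is an automorphism of \(\Gamma(G)\).

For upper bounds we use a standard reduction (compare \cite{Witkowski}). Form \(G^+\) by attaching to each vertex of \(G\) a triangle with two new vertices. If \(d\) linear extensions of \(A_{G^+}\) together reverse all pairs of \(G^+\), then \(\dim A_G\leq\dim A_{G^+}\leq d\).

Indeed, no neighborhood in \(G^+\) is contained in another. For \(x\neq z\), choose \(u\in N(x)\setminus N(z)\). Reversing \((z,u)\) puts \(x'\) below \(z'\), and reversing \((u,z)\) puts \(z''\) below \(x''\). For a pair \((x,y)\), choose \(v\in N(y)\) and then \(u\in N(x)\setminus N(v)\). Reversing \((v,u)\) puts \(x'\) below \(y''\). So any two incomparable elements occur in both orders.

The passage from \(G\) to \(G^+\) preserves planarity and, for \(k\geq3\), both \(k\)-colorability and treewidth at most \(k\). In our upper bounds it therefore suffices to reverse all pairs.

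\subsection{Linear extensions from color classes}
\label{subsec:classes}

A \emph{coordinate} consists of two functions \(a,b\colon V(G)\to\mathbb R\) with \(a(x)\leq b(y)\) whenever \(x\sim y\). Give \(x'\) the value \(a(x)\) and \(y''\) the value \(b(y)\), and sort by value, putting the elements \(x'\) first in case of a tie. The result is a linear extension that reverses every pair \((x,y)\) with \(a(x)>b(y)\).

Let \(V_1,\ldots,V_k\) be the classes of a proper coloring of \(G\). Suppose that each class carries two linear orders, called the first and the second. We claim that \(k\) coordinates suffice to reverse all pairs \((x,y)\) that satisfy at least one of the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item The vertices \(x\) and \(y\) have the same color.
\item In the first order, \(x\) precedes every neighbor of \(y\) that has the color of \(x\).
\item In the second order, \(y\) precedes every neighbor of \(x\) that has the color of \(y\).
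\end{enumerate}

To see this, choose positive functions \(f\) and \(g\) on \(V_i\) that strictly decrease along the first and the second order, respectively. For \(v\in V_i\), put \(a_i(v)=f(v)\) and \(b_i(v)=-g(v)\). For \(v\notin V_i\), put
\[
 a_i(v)=-\max_{w\in N(v)\cap V_i}g(w),
 \qquad
 b_i(v)=\max_{w\in N(v)\cap V_i}f(w),
\]
where an empty maximum is \(0\). This is a coordinate because \(V_i\) is independent. We have \(a_i(x)>b_i(y)\) if \(x,y\in V_i\), if \(x\in V_i\) and (C2) holds, and if \(y\in V_i\) and (C3) holds.

\subsection{Rectangular duals}
\label{subsec:duals}

Rectangles are closed, axis-parallel, and have nonempty interior. We use the following existence theorem for rectangular duals \cite{KK,He}.

Let \(H\) be a plane graph with no separating triangle, whose inner faces are triangles and whose outer face is bounded by an induced \(4\)-cycle. Assign the outer vertices, in cyclic order, to the left, top, right and bottom sides of a rectangle. Then this rectangle can be dissected into rectangles indexed by the inner vertices, with no four sharing a point, so that the following holds. Two of the rectangles meet exactly when their vertices are adjacent, and a rectangle meets a side exactly when its vertex is adjacent to the outer vertex of that side.

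\section{The planar lower bound}
\label{sec:lower}

Let \(G_0\) be \(K_4\) drawn on the sphere. Obtain \(G_{n+1}\) from \(G_n\) by inserting a vertex in every face and joining it to the three vertices of that face. Each \(G_n\) is a planar \(3\)-tree.

\begin{theorem}
\label{thm:lower}
For all sufficiently large \(n\), we have \(\dim A_{G_n}\geq\chi(\Gamma(G_n))\geq6\).
\end{theorem}

\begin{proof}
Let \(G_\infty\) be the union of the graphs \(G_n\). Then \(\Gamma(G_\infty)\) is the increasing union of the graphs \(\Gamma(G_n)\). By \eqref{eq:conflict} and compactness \cite{BE}, it suffices to show that \(\Gamma(G_\infty)\) has no proper \(5\)-coloring. Assume that it has one. Write \([x,y]\) for the color of \((x,y)\), and put \([x]=[x,x]\).

Call a copy of \(K_4\) in \(G_\infty\) a tetrahedron. Every triangle of a tetrahedron lies in exactly one other tetrahedron and separates \(G_\infty\), so the tetrahedra are glued together in the pattern of a \(4\)-regular tree. Whenever we use a pair of distinct vertices below, they lie on opposite sides of such a triangle and are therefore nonadjacent.

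For a tetrahedron \(Q\) and \(i\in Q\), let \(Q_i\) be the other tetrahedron containing \(Q\setminus\{i\}\), and let \(s_i\) be its fourth vertex. For \(j\in Q\setminus\{i\}\), let \(t_{ij}\) be the fourth vertex of the other tetrahedron containing \(Q_i\setminus\{j\}\). Thus, if \(Q=\{i,j,k,l\}\), then
\[
 s_i\sim j,k,l \qquad\text{and}\qquad t_{ij}\sim s_i,k,l .
\]
The four colors \([i]\), for \(i\in Q\), are distinct. While \(Q\) is fixed, we identify each vertex of \(Q\) with its color and call the remaining color \(5\). The common neighbors of each pair leave the lists
\[
 [i,s_i]\in\{i,5\},\qquad [i,t_{ij}]\in\{i,j,5\},\qquad [s_i,s_j]\in\{i,j,5\}.
\]

Call \(i\) \emph{left tame} in \(Q\) if \([i,s_i]=i\) and \([i,t_{ij}]=i\) for some \(j\). Otherwise call it \emph{left wild}. Define \emph{right tame} and \emph{right wild} in the same way, using \([s_i,i]\) and \([t_{ij},i]\).

Suppose that \((u,v)\) is a pair with \(u\in N(s_i)\cup\{s_i\}\) and \(v\in N(i)\). It conflicts with \((i,s_i)\) if \(u\neq s_i\), and with every \((i,t_{ij})\) if \(u=s_i\). Together with the mirror statement, this gives
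\begin{equation}
 [u,v]\neq i\ \text{ if \(i\) is left tame},
 \qquad
 [v,u]\neq i\ \text{ if \(i\) is right tame}.
 \label{eq:tame}
\end{equation}

\step{Step 1. At most one vertex of a tetrahedron is both left and right tame.}
Let \(Q=\{1,2,3,4\}\), and suppose that \(1\) and \(2\) are tame on both sides. By \eqref{eq:tame}, we have \([s_1,s_2]=5\). For \(j\in\{3,4\}\), the same rule and the remaining vertex of \(Q\), which is a common neighbor, give
\[
 [t_{1j},s_2]\in\{j,5\},\qquad [t_{2j},s_1]\in\{j,5\}.
\]
Each of the two pairs \((t_{1j},s_2)\) conflicts with each of the two pairs \((t_{2j},s_1)\). So one of these groups avoids color \(5\). Exchanging \(1\) and \(2\) if necessary, we may assume that \([t_{13},s_2]=3\) and \([t_{14},s_2]=4\).

Let \(u_3\neq2\) be the other common neighbor of \(s_1,t_{13},4\), and let \(u_4\neq2\) be the other common neighbor of \(s_1,t_{14},3\). The pair \((3,u_3)\) conflicts with \((t_{13},s_2)\), \((4,4)\) and \((s_1,s_2)\), which have colors \(3\), \(4\) and \(5\). It avoids color \(1\) by \eqref{eq:tame}. Hence \([3,u_3]=2\), and in the same way \([4,u_4]=2\). These two pairs conflict, a contradiction.

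\step{Step 2. At most two vertices of \(Q\) are left wild. If there are two, and \(j,l\) are the other vertices of \(Q\), then one left wild vertex \(k\) satisfies}
\begin{equation}
 [k,s_k]=k,\qquad [k,t_{kj}]=j,\qquad [k,t_{kl}]=l.
 \label{eq:exit}
\end{equation}
For a left wild vertex \(i\) and any \(j\neq i\), put \(r_{ij}=s_i\) if \([i,s_i]=5\), and \(r_{ij}=t_{ij}\) otherwise. Then \([i,r_{ij}]\in\{j,5\}\), and \(r_{ij}\) is adjacent to both vertices of \(Q\setminus\{i,j\}\). Consequently, for distinct left wild vertices \(i,k\), the pairs \((i,r_{ij})\) and \((k,r_{kl})\) conflict whenever \(j,l\notin\{i,k\}\). This includes the case \(j=l\).

If three vertices were left wild and \(j\) were the fourth vertex, the three pairs \((i,r_{ij})\) would form a triangle colored from \(\{j,5\}\). So at most two are left wild. Suppose that there are exactly two. One of their two pairs \((i,r_{ij})\) has color \(5\). The other left wild vertex \(k\) then has \([k,r_{kj}]=j\) and \([k,r_{kl}]=l\). By the definition of \(r_{kj}\), this forces \([k,s_k]\neq5\), and \eqref{eq:exit} follows.

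\step{Step 3. In the situation of \eqref{eq:exit}, the vertices \(j,l\) are right wild in \(Q_k\), we have \([s_k]=k\), and \(k\) is right wild in \(Q\).}
The first assertion follows from \eqref{eq:exit} and from \eqref{eq:tame} applied in \(Q_k\). By the mirror of Step~2, the vertex \(s_k\) is therefore right tame in \(Q_k\). This means that \([k,s_k]=[s_k]\) and that \([s_m,s_k]=[s_k]\) for some \(m\in Q\setminus\{k\}\). Hence \([s_k]=k\) and \([s_m,s_k]=k\). Since \(s_m\sim k\), rule \eqref{eq:tame} shows that \(k\) is right wild in \(Q\).

\step{Step 4. A chain of tetrahedra.}
By Step~1, at least three vertices of \(Q\) are wild on some side. By Step~2 and its mirror, one side has exactly two wild vertices, and by Step~3 or its mirror one of these is wild on both sides. The other side must then also have two wild vertices. So we can list the vertices of \(Q\) uniquely as \((p,q,k,g)\), where \(p,k\) are the left wild vertices and \(q,k\) are the right wild vertices. Call this list the type of \(Q\).

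Only \(k\) is wild on both sides, so it is the vertex singled out by Step~2 and also by its mirror. Thus
\[
 [s_k]=k,\qquad [k,t_{kq}]=q,\qquad [t_{kp},k]=p,\qquad [k,t_{kg}]=[t_{kg},k]=g.
\]
By Step~3 and its mirror, \(q,g\) are right wild in \(Q_k\) and \(p,g\) are left wild in \(Q_k\). Hence \(Q_k\) has type \((p,q,g,s_k)\).

Iterating gives a path \(w_0,w_1,\ldots\) of common neighbors of \(p\) and \(q\) such that the tetrahedron \(Q^n=\{p,q,w_n,w_{n+1}\}\) has type \((p,q,w_n,w_{n+1})\), and \([w_{n+2}]=[w_n]\). Rename the colors so that \([p]=1\), \([q]=2\), and \([w_n]\) is \(3\) for even \(n\) and \(4\) for odd \(n\). Let \(y_n\) and \(z_n\) be the vertices \(s_p\) and \(s_q\) associated with \(Q^n\), so that
\[
 y_n\sim q,w_n,w_{n+1}\qquad\text{and}\qquad z_n\sim p,w_n,w_{n+1}.
\]
The identities above, together with the right tameness of \(p\), say that for \(n\geq0\),
\begin{equation}
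\begin{gathered}
 {[y_n,p]}=[y_{n+1},w_n]=1,\qquad [w_n,z_{n+1}]=2,\\
 {[w_n,w_{n+3}]}=[w_{n+3},w_n]=[w_{n+1}].
\end{gathered}
\label{eq:chain}
\end{equation}

Now let \(n\geq1\). The pair \((w_n,y_{n+1})\) conflicts with \((q,q)\), \((w_{n+1},w_{n+1})\) and \((w_{n+2},w_{n-1})\), which between them have the colors \(2,3,4\). It avoids color \(1\) by \eqref{eq:tame}, because \(p\) is right tame in \(Q^{n+1}\). With the mirror argument, we obtain
\begin{equation}
 [w_n,y_{n+1}]=[z_{n+1},w_n]=5\qquad(n\geq1).
 \label{eq:five}
\end{equation}

\step{Step 5. The contradiction.}
Each row of Table~\ref{tab:forced} describes a family of pairs. For four of the five colors it names a conflicting pair of that color, using \eqref{eq:chain} and \eqref{eq:five}. Every pair in the family therefore has the remaining color.

\begin{table}[ht]
\centering
\begin{tabular}{llccccc}
\hline
pair & \(u\) adjacent to & color \(1\) & color \(2\) & color \(3\) & color \(4\) & color \(5\)\\
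\hline
\((q,u)\)   & \(w_2,y_2\) & \((y_2,p)\)   & forced        & \((w_2,w_2)\) & \((w_2,w_5)\) & \((w_2,y_3)\)\\
\((u,q)\)   & \(w_2,y_2\) & \((y_3,w_2)\) & forced        & \((w_2,w_2)\) & \((w_5,w_2)\) & \((w_1,y_2)\)\\
\((w_3,u)\) & \(w_2,y_2\) & \((y_2,p)\)   & \((w_2,z_3)\) & \((w_2,w_2)\) & forced        & \((w_2,y_3)\)\\
\((u,w_3)\) & \(w_2,q\)   & \((y_3,w_2)\) & \((q,q)\)     & \((w_2,w_2)\) & forced        & \((z_3,w_2)\)\\
\hline
\end{tabular}
\caption{Conflicts that force the colors in Step~5.}
\label{tab:forced}
\end{table}

Take the tetrahedron \(\{q,w_2,w_3,y_2\}\) as \(Q\). The first two rows, with \(u=s_q\) and \(u=t_{qw_3}\), show that \(q\) is tame on both sides. The third row, with \(u=s_{w_3}\) and \(u=t_{w_3q}\), shows that \(w_3\) is left tame. The fourth row, with \(u=s_{w_3}\) and \(u=t_{w_3y_2}\), shows that \(w_3\) is right tame. This contradicts Step~1.
\end{proof}

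\section{The planar upper bound}
\label{sec:upper}

\begin{theorem}
\label{thm:upper}
If \(G\) is planar and \(k\)-colorable, with \(k\geq3\), then \(\dim A_G\leq k+3\). In particular, \(\dim A_G\leq7\) for every planar graph \(G\).
\end{theorem}

\begin{proof}
The second statement follows from the first and the Four Color Theorem \cite{RSST}. By Section~\ref{subsec:pairs}, it suffices to reverse all pairs of \(G\) with \(k+3\) coordinates.

Choose a plane triangulation \(T\) containing \(G\) as an induced subgraph. For example, triangulate \(G\), subdivide the added edges, and insert in each face a vertex joined to its whole boundary.

For rectangles \(R,R'\), write \(R\Subset R'\) if \(R\) is contained in \(R'\) and avoids the right and bottom sides of \(R'\). This relation is transitive.

\step{Step 1. Nested rectangles.}
We construct a rectangle \(R(v)\) for every vertex of \(T\), and a parent for every inner vertex. The parents define a rooted forest, and ``ancestor'' will always mean a proper ancestor in this forest.

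The vertices are placed in rounds, starting with the outer triangle. After each round the placed vertices induce a triangulation. In each of its inner faces, the three vertices are designated as the \emph{wall} \(A\), the \emph{ceiling} \(B\) and the \emph{host} \(C\). Each such face also has a rectangle \(K\), called its \emph{pocket}. The pockets are pairwise disjoint and satisfy the following conditions.
\begin{enumerate}[label=(P\arabic*)]
\item The left side of \(K\) lies in the right side of \(R(A)\), the top side of \(K\) lies in the bottom side of \(R(B)\), and \(K\Subset R(C)\).
\item If \(K\) meets \(R(v)\), then \(v\) is \(A\), \(B\), \(C\), or an ancestor of \(C\).
\end{enumerate}
For the outer triangle take \(R(A)=[-1,0]\times[-2,0]\), \(R(B)=[-1,2]\times[0,1]\), \(R(C)=[0,2]\times[-2,0]\), and \(K=[0,1]\times[-1,0]\).

For the next round, choose an inner face \(ABC\) that has vertices of \(T\) in its interior. Take the part of \(T\) on and inside \(ABC\), and delete the interiors of all other triangles in that part. This leaves a triangulation \(H\) with at least one inner vertex and no separating triangle. We place the inner vertices of \(H\) and give each of them the parent \(C\).

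Temporarily subdivide \(AC\), and join the subdivision vertex to the third vertex of the inner face at \(AC\). Apply Section~\ref{subsec:duals} with \(A\) on the left, \(B\) on top, \(C\) on the right, and the subdivision vertex at the bottom. Put the origin at the upper left corner of the pocket \(K\) of \(ABC\). Scale the dissection to fill a rectangle \(K_0\Subset K\) with the same upper left corner and with sides shorter than \(1\).

Let \(D(v)\) be the cell of an inner vertex \(v\). Let \(D(B)\) be the closed upper half-plane, \(D(A)\) the closed lower left quadrant, and \(D(C)\) the closure of the part of the lower right quadrant outside \(K_0\). Two cells now meet exactly when their vertices are adjacent in \(H\).

The three cells of each inner face of \(H\) meet at a junction where one cell occupies two adjacent quadrants and the others occupy one each. For the inner face at \(AC\), this junction is the lower left corner of \(K_0\). Assign the three roles according to Table~\ref{tab:roles}. In the new faces that contain them, \(A\) is always the wall, \(B\) the ceiling, and \(C\) the host.

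\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
cell with two quadrants & wall & ceiling & host\\
\hline
north & southwest & north     & southeast\\
west  & west      & northeast & southeast\\
east  & southwest & northwest & east\\
south & northwest & northeast & south\\
\hline
\end{tabular}
\caption{The roles of the three cells at a junction.}
\label{tab:roles}
\end{table}

For an inner vertex \(v\) with \(D(v)=[\alpha,\beta]\times[\gamma,\delta]\), define
\[
 R(v)=[\alpha,\ \beta+\varepsilon(2+\gamma)]\times[\gamma-\varepsilon(2-\alpha),\ \delta].
\]
This moves the right and bottom sides outward. For small \(\varepsilon>0\), it creates no new intersections among these rectangles, \(R(A)\) and \(R(B)\), and we have \(R(v)\Subset K\).

For a new face, let \(o\) be the point where the line through the right side of its wall meets the line through the bottom side of its ceiling, after this enlargement. Then \(o\) lies weakly southeast of the junction, at distance \(O(\varepsilon)\). Moreover, the wall extends strictly below \(o\), and the ceiling extends strictly to the right of \(o\). For small \(\varepsilon\), only two cases need checking. In the third row of Table~\ref{tab:roles}, the right side of the ceiling moves farther than that of the wall, because the ceiling has the larger \(\gamma\). In the fourth row, the bottom side of the wall moves farther than that of the ceiling, because the wall has the smaller \(\alpha\).

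A sufficiently small square with upper left corner \(o\) therefore satisfies (P1) and lies in \(K\). Besides the rectangles of its own face, it meets only those of \(C\) and of the ancestors of \(C\). Since \(C\) is the new host or its parent, (P2) holds as well. These squares are pairwise disjoint, and we take them as the new pockets. The other pockets are unaffected, because everything new lies in \(K\). This completes the round.

When all vertices have been placed, the construction has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item Adjacent vertices have intersecting rectangles.
\item If \(u\) is an ancestor of \(v\), then \(R(v)\Subset R(u)\).
\item If distinct nonadjacent vertices have intersecting rectangles, then one is an ancestor of the other.
\item An ancestor of \(v\) that is adjacent to \(v\) is the parent of \(v\).
\end{enumerate}
For (R4), note that a neighbor placed in an earlier round belongs to the face in which \(v\) was placed. The rectangles of the wall and the ceiling of that face do not contain \(R(v)\).

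Write \(R(v)=[\lft(v),\rgt(v)]\times[\bt(v),\tp(v)]\). Say that \(x\) lies \emph{under} \(y\) if \(\tp(x)<\bt(y)\) and the horizontal projections of \(R(x)\) and \(R(y)\) intersect.

\step{Step 2. Let \(x\) lie under \(y\). If an ancestor \(u\) of \(x\) is adjacent to \(y\), and an ancestor \(v\) of \(y\) is adjacent to \(x\), then \(u=v\).}
It suffices to show that \(v\) is \(u\) or an ancestor of \(u\). For then \(v\) is an ancestor of \(x\), hence its parent by (R4), and so \(v=u\).

Suppose first that \(u\) was placed in an earlier round than \(y\). Then \(u\) belongs to the face in which \(y\) was placed. It is not the wall, since that would give \(\rgt(x)<\rgt(u)\leq\lft(y)\). It is not the ceiling, since that would give \(\bt(x)>\bt(u)\geq\tp(y)\). So \(u\) is the parent of \(y\), and \(v\) is \(u\) or an ancestor of \(u\).

If \(u\) and \(y\) were placed in the same round, they have the same ancestors, and we are done.

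Finally, suppose that \(u\) was placed in a later round than \(y\). Then \(y\) belongs to the face in which \(u\) was placed, so the pocket of that face meets \(R(y)\). By (R2), the pocket meets \(R(v)\) outside the right and bottom sides of \(R(v)\). Hence \(v\) is neither the wall nor the ceiling of that face. By (P2), it is an ancestor of \(u\).

\step{Step 3. The orders on the color classes.}
Fix a proper \(k\)-coloring of \(G\). Restricting the ancestor relation to a color class makes that class a rooted forest. We regard its roots as siblings. Distinct siblings have disjoint rectangles by (R3).

Both orders on the class are depth-first preorders of this forest, so every vertex precedes its descendants. In the first order, siblings are visited by increasing \(\tp\). In the second, they are visited by decreasing \(\bt\). Ties are broken arbitrarily.

Let \((x,y)\) be a pair of differently colored vertices, with \(x\) under \(y\). We claim that if (C2) fails, then \(y\) is adjacent to an ancestor of \(x\) with the color of \(x\).

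Suppose that there is no such ancestor, and that a neighbor \(w\) of \(y\) with the color of \(x\) precedes \(x\) in the first order. Then \(w\) is neither an ancestor nor a descendant of \(x\). So there are distinct siblings \(x_0,w_0\) whose subtrees contain \(x\) and \(w\), respectively, and \(w_0\) precedes \(x_0\). Hence
\[
 \tp(x_0)\geq\tp(w_0)\geq\tp(w)\geq\bt(y)>\tp(x)\geq\bt(x_0).
\]
It follows that \(x_0\neq x\) and that \(R(x_0)\) meets \(R(y)\). By assumption \(x_0\not\sim y\), so (R3) makes one of \(x_0,y\) an ancestor of the other. The rectangle \(R(y)\) does not contain \(R(x)\), so \(R(y)\subseteq R(x_0)\). But \(R(w_0)\) meets \(R(y)\) and is disjoint from \(R(x_0)\). This contradiction proves the claim.

The argument uses only (R1), (R3) and the containment in (R2), so it also applies with the vertical direction reversed. Thus, if (C3) fails, then \(x\) is adjacent to an ancestor of \(y\) with the color of \(y\). If both conditions failed, Step~2 would identify two vertices of different colors. Therefore \((x,y)\) satisfies (C2) or (C3).

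\step{Step 4. Reversing all pairs.}
Take the \(k\) coordinates of Section~\ref{subsec:classes}, together with
\[
 (\lft,\rgt),\qquad(-\rgt,-\lft),\qquad(\bt,\tp),
\]
which are coordinates by (R1). Let \((x,y)\) be a pair. By (C1), we may assume that its vertices have different colors. If \(R(x)\) and \(R(y)\) are disjoint, then either one of the last three coordinates reverses the pair, or \(x\) lies under \(y\) and Step~3 applies.

Otherwise, by (R3), one vertex is an ancestor of the other. Suppose that \(x\) is an ancestor of \(y\), and let \(w\) be a neighbor of \(y\) with the color of \(x\). Then \(w\neq x\) and \(R(w)\) meets \(R(x)\), so \(w\) is an ancestor or a descendant of \(x\). The first case contradicts (R4) for \(y\). Hence \(x\) precedes \(w\), and (C2) holds. In the same way, (C3) holds if \(y\) is an ancestor of \(x\).
\end{proof}

\section{The treewidth bound}
\label{sec:treewidth}

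\begin{theorem}
\label{thm:treewidth}
For \(k\geq3\), the maximum of \(\dim A_G\) over graphs of treewidth at most \(k\) is \(k+3\). The maximum over planar \(3\)-trees is \(6\).
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lower} gives a planar \(3\)-tree \(G\) with \(\chi(\Gamma(G))\geq6\). As in \cite{FLT}, add a vertex \(v\) adjacent to all others. The treewidth rises by one, and the pair \((v,v)\) conflicts with every old pair. Doing this \(k-3\) times proves the lower bound, by \eqref{eq:conflict}.

For the upper bound it again suffices to reverse all pairs. Take a rooted tree decomposition of \(G\) of width at most \(k\). Working down from the root, color the vertices with \(k+1\) colors so that no bag repeats a color. Let \(h(v)\) be the node nearest the root whose bag contains \(v\). As both the first and the second order on each color class, use increasing depth of \(h(v)\), with ties broken arbitrarily. Section~\ref{subsec:classes} provides \(k+1\) coordinates.

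Number the nodes in preorder, and let \([\alpha(v),\beta(v)]\) be the interval of numbers in the subtree rooted at \(h(v)\). Adjacent vertices have nested intervals, so \((\alpha,\beta)\) and \((-\beta,-\alpha)\) are two more coordinates. They reverse every pair \((x,y)\) for which the subtrees at \(h(x)\) and \(h(y)\) are disjoint.

Now let \((x,y)\) be a pair with \(h(y)\) in the subtree at \(h(x)\), and let \(w\) be a neighbor of \(y\) with the color of \(x\). Then \(w\neq x\), so \(w\) is absent from the bag at \(h(x)\). However, \(w\) shares a bag with \(y\), and that bag lies in the subtree at \(h(x)\). The bags containing \(w\) form a subtree, so \(h(w)\) is strictly deeper than \(h(x)\). Thus (C2) holds. Symmetrically, (C3) holds if \(h(x)\) lies in the subtree at \(h(y)\). All pairs are therefore reversed by \(k+3\) coordinates.
\end{proof}

\end{document}
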